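\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\LOCC}{\mathrm{LOCC}}
\newcommand{\PPT}{\mathrm{PPT}}

\begin{document}

\title{Unbounded Nonlocality without Entanglement, Separately Concave Functions and Moment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every measurement that two distant parties can perform by local operations and classical communication (LOCC) is separable. The converse has been known to fail since 1999, but it has remained open whether separable measurements can distinguish states better than LOCC by more than a constant factor. We show that they can, and we find the largest possible factor up to logarithms. We view a separable measurement as a solution of a truncated moment problem, and bound the solutions that come from LOCC by separately concave functions. This gives an explicit orthonormal product basis of $\C^d\otimes\C^d$ in which no LOCC protocol, with any number of rounds, identifies a random element with probability above $40\ln d/\sqrt d$. It also gives two states that a separable measurement distinguishes perfectly, while the bias of every LOCC protocol is $O(\ln^2d/\sqrt d)$. Conversely, the bias of a separable measurement never exceeds the best LOCC bias by a factor larger than $2\sqrt{3d}$.
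\end{abstract}

\maketitle

\section{Introduction}

This paper applies ideas from the theory of moments to a question about quantum measurements. We first describe the measurements involved and their connection with moment problems, and then state the question and our answer.

A state of a quantum system is a positive semidefinite matrix of trace one. A \emph{measurement} is a finite family $(M_v)$ of positive semidefinite matrices with $\sum_vM_v=I$. On the state $\rho$ it returns the outcome $v$ with probability $\Tr\rho M_v$. We are interested in $\C^d\otimes\C^d$, where Alice holds the first factor and Bob the second. A measurement is \emph{separable} if every $M_v$ has the form $A_v\otimes B_v$ with $A_v,B_v\succeq0$.

Suppose that Alice and Bob are far apart and can exchange only classical messages. Their protocol is a finite rooted tree whose vertices are labeled by nonzero products $A_v\otimes B_v$ of positive semidefinite matrices. The root is labeled by $I\otimes I$. At an inner vertex one party writes its factor as a sum, with one summand for each child, and the other factor is left unchanged. The labels of the leaves form a measurement, and measurements of this kind are called \emph{LOCC}. There is no bound on the depth of the tree. The protocol is \emph{one-way} if Alice moves once and then Bob moves once.

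An LOCC measurement is separable. Bennett et al.\ \cite{BDF} found an orthonormal basis of product vectors in $\C^3\otimes\C^3$, the domino states, whose elements LOCC cannot tell apart perfectly, although measuring in this basis is separable. They called the phenomenon \emph{nonlocality without entanglement}. Separable measurements are a standard relaxation of LOCC, and it is natural to ask how inaccurate this relaxation can be.

Blekherman and Madhusudhana \cite{BM} studied separable \emph{states} as a truncated moment problem on a product of convex bodies. They described the moments by dual inequalities, which symmetry reduces to a size independent of the system. Separable measurements have a similar description, and our three-party example uses a symmetry reduction of this kind. Given a separable measurement, let $\mu$ put mass $\Tr M_v/d^2$ at the pair of states $(\alpha,\beta)=(A_v/\Tr A_v,\,B_v/\Tr B_v)$. Then
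\begin{equation}\label{eq:moment}
\int\alpha\otimes\beta\,d\mu=\frac Id\otimes\frac Id .
\end{equation}
Conversely, every finitely supported probability measure satisfying \eqref{eq:moment} comes from a separable measurement. So the separable measurements are the solutions of a moment problem in which each monomial has degree at most one in each of $\alpha$ and $\beta$.

\subsection{Problem Statement and Results}
For a class $\mathcal M$ of measurements and a Hermitian matrix $X$, let
\[
\|X\|_{\mathcal M}=\sup_{(M_v)\in\mathcal M}\sum_v|\Tr XM_v|.
\]
With measurements from $\mathcal M$, the best probability of distinguishing two equally likely states $\rho,\sigma$ is $\frac12+\frac14\|\rho-\sigma\|_{\mathcal M}$ \cite{MWW}. We write $\|\cdot\|_\to$ for one-way protocols. We write $\|\cdot\|_\PPT$ for measurements whose elements stay positive semidefinite under the partial transpose $(A\otimes B)^\Gamma=A^T\otimes B$. Then
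\[
\|X\|_\to\le\|X\|_\LOCC\le\|X\|_\SEP\le\|X\|_\PPT .
\]
Define $R(d)$ to be the supremum of $\|X\|_\SEP/\|X\|_\LOCC$ over nonzero Hermitian $X$ on $\C^d\otimes\C^d$. Aubrun and Lancien \cite[Section 2.3]{AL} asked whether $R(d)$ is bounded. Our main result is that it is not.

\begin{thm*}[Theorems \ref{thm:hiding} and \ref{thm:upper}]
There is an absolute constant $c>0$ such that for all $d\ge8$,
\[
\frac{c\sqrt d}{\ln^2d}\le R(d)\le2\sqrt{3d}.
\]
The lower bound is attained by the difference of two states that can be distinguished perfectly by measuring in an orthonormal product basis.
\end{thm*}

These two states are chosen at random. For the original task of \cite{BDF}, identifying an element of a product basis, we have an explicit example built from a finite affine plane.

\begin{thm*}[Theorem \ref{thm:basis}]
Let $q$ be an odd prime power and $d=q(q+1)/2$. There is an explicit orthonormal product basis of $\C^d\otimes\C^d$ for which the optimal LOCC probability of identifying a uniformly random element lies between $1/\sqrt d$ and $40\ln d/\sqrt d$.
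\end{thm*}

A separable measurement succeeds with probability one. Thus the difference between the two success probabilities can be arbitrarily close to its trivial maximum. By continuity, our bounds also hold for limits of LOCC measurements.

\subsection{Relation to previous work on separable and LOCC measurements}
Childs, Leung, Man\v cinska and Ozols \cite{CLMO} proved that the LOCC error probability for the domino states is at least $1.9\cdot10^{-8}$, and raised the question of larger gaps. Their bounds for larger bases of the same type tend to zero with the dimension. Gaps in other tasks appear in \cite{KTYI,CCL}; the gap in \cite{CCL} concerns entanglement distillation and approaches $0.37$ for many parties. Chitambar and Hsieh \cite{CH} showed that $R(3)>1$. As far as we know, no lower bound on $R(d)$ that tends to infinity was available.

Much larger gaps are known between LOCC and \emph{arbitrary} measurements \cite{DLT,MWW,AL}, even for separable states \cite{EW,ML}. Those results are proved through the separable or PPT relaxation, and so they cannot bound $R(d)$ from below. The exact ratio between arbitrary and LOCC measurements was recently shown to be $d$ \cite{Li}, improving \cite{LPW}. This gives $R(d)\le d$.

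Our moment formulation resembles that of \cite{BM}. We use several known ideas. The duality between separately concave functions and martingales that move one coordinate at a time is due to Aumann and Hart \cite{AH}, and it has been applied to classical protocols in \cite{MI,BGPW}. Product bases defined by tilings and the subdivision of a protocol into small steps go back to \cite{BDF}; see also \cite{KKB,CLMO}. The splitting into light and heavy terms in Section \ref{sec:two} follows Kahn and Szemer\'edi \cite{FKS}. Noncommutative Khintchine and Grothendieck inequalities have been used for local distinguishability before; see \cite{CLP}.

In Section \ref{sec:moment} we set up the method and try it on three parties. Section \ref{sec:basis} treats the explicit basis, and Section \ref{sec:two} contains both bounds on $R(d)$. Section \ref{sec:last} draws some physical consequences.

\section{LOCC Measurements and Moments}\label{sec:moment}

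\subsection{Separately concave functions}
For a separable measurement with measure $\mu$ we have
\begin{equation}\label{eq:norm}
\sum_v|\Tr XM_v|=d^2\int|\Tr X(\alpha\otimes\beta)|\,d\mu .
\end{equation}
The inequalities dual to \eqref{eq:moment} come from polynomials that are affine in each of $\alpha$ and $\beta$. They hold for all separable measurements. To single out LOCC we use the larger class of \emph{separately concave} functions, which are concave in each argument when the other is fixed.

Walk down the tree of a protocol at random, so that the vertex $v$ is visited with probability $\Tr A_v\Tr B_v/d^2$. Let $(\alpha_j,\beta_j)$ be the normalized label after $j$ steps, kept constant once a leaf is reached. The process starts at $(I/d,I/d)$ and its final distribution is $\mu$. It is a martingale in which only one coordinate moves at each step. By Jensen's inequality, $f(\alpha_j,\beta_j)$ is a supermartingale for every separately concave $f$. In particular
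\begin{equation}\label{eq:jensen}
\int f\,d\mu\le f(I/d,I/d).
\end{equation}

\begin{lemma}\label{lem:refine}
Every LOCC protocol can be refined, without decreasing \eqref{eq:norm}, so that the final states have rank one and $\alpha_{j+1}\preceq3\alpha_j$, $\beta_{j+1}\preceq3\beta_j$ for all $j$.
\end{lemma}

\begin{proof}
At each leaf let both parties split their factors by the spectral theorem. By the triangle inequality this does not decrease \eqref{eq:norm}. Next replace every step by a sequence of steps with two outcomes. Such a step has the form $\alpha=\lambda\alpha'+(1-\lambda)\alpha''$ with $0<\lambda\le1/2$. If $\lambda<1/3$, first move to $\alpha''$ or to $2\lambda\alpha'+(1-2\lambda)\alpha''$, each with probability $1/2$. In the second case repeat with $2\lambda$ in place of $\lambda$. This ends after finitely many doublings and does not change $\mu$. Now every outcome has conditional probability at least $1/3$, which gives the inequalities.
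\end{proof}

\subsection{The case of three parties}
Everything above extends directly to three parties, with $d^3$ in place of $d^2$. This case makes a good first example, because symmetry reduces the moment problem to two equations. Let $\pi$ be the cyclic shift $x\otimes y\otimes z\mapsto y\otimes z\otimes x$ on $(\C^d)^{\otimes3}$, and let $X=(\pi-\pi^{-1})/2i$.

\begin{prop}
For $d\ge3$ we have $\|X\|_\SEP\ge d(d-1)/4$ and $\|X\|_\LOCC\le d^{3/2}$.
\end{prop}

\begin{proof}
On a product of unit vectors, $X$ takes the value $\operatorname{Im}\Delta$, where $\Delta=\langle x|y\rangle\langle y|z\rangle\langle z|x\rangle$. The function
\[
f(\alpha,\beta,\gamma)=(\Tr\alpha\beta\cdot\Tr\beta\gamma\cdot\Tr\gamma\alpha)^{1/2}
\]
is separately concave and equals $|\Delta|$ on states of rank one. Lemma \ref{lem:refine} and \eqref{eq:jensen} give $\|X\|_\LOCC\le d^3\cdot d^{-3/2}$.

Now let $\mu$ be a probability measure on triples of unit vectors that is invariant under simultaneous unitaries and under permutations. By Schur--Weyl duality its barycenter lies in the span of the permutation operators, so it is determined by its traces against them. Hence the moment condition is equivalent to
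\[
\int|\langle x|y\rangle|^2d\mu=\frac1d,\qquad\int\operatorname{Re}\Delta\,d\mu=\frac1{d^2}.
\]
Both equations hold for the following mixture of four orbits.
\[
\begin{array}{l|c|c|c}
\text{triple}&\text{squared overlaps}&\Delta&d^2\times\text{mass}\\\hline
\text{three equal vectors}&1&1&1\\
e_1,\ (e_1+e_2)/\sqrt2,\ (e_1+ie_2)/\sqrt2&1/2&(1+i)/4&d-1\\
\text{real vectors at mutual angles }120^\circ&1/4&-1/8&2(d-1)\\
e_1,\ e_2,\ e_3&0&0&(d-1)(d-2)
\end{array}
\]
For this mixture $d^3\int|\operatorname{Im}\Delta|\,d\mu=d(d-1)/4$. By Carath\'eodory's theorem a finitely supported measure has the same barycenter and the same integral.
\end{proof}

The function $f$ relies on the triangle formed by the parties. With two parties we need different functions, and we will find them in the geometry of tilings.

\section{An Explicit Product Basis}\label{sec:basis}

Let $q$ be an odd prime power, $k=(q+1)/2$ and $d=kq$. Divide the $q+1$ directions of the affine plane $\mathbb F_q^2$ into two sets of size $k$. Let $\mathcal A$ and $\mathcal B$ be the corresponding sets of lines, so that $|\mathcal A|=|\mathcal B|=d$. Alice's space is $\C^{\mathcal A}$ and Bob's is $\C^{\mathcal B}$.

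A point $t$ lies on $k$ lines $\ell_1(t),\dots,\ell_k(t)$ of $\mathcal A$ and on $k$ lines $m_1(t),\dots,m_k(t)$ of $\mathcal B$. With $\omega$ a primitive $k$-th root of unity and $1\le i,j\le k$, put
\[
x_{t,i}=\frac1{\sqrt k}\sum_{s=1}^k\omega^{is}e_{\ell_s(t)},\qquad
y_{t,j}=\frac1{\sqrt k}\sum_{s=1}^k\omega^{js}e_{m_s(t)} .
\]
For fixed $t$, the vectors $x_{t,i}\otimes y_{t,j}$ are an orthonormal basis of the span of those $e_\ell\otimes e_m$ for which $\ell$ and $m$ meet at $t$. A line of $\mathcal A$ and a line of $\mathcal B$ meet in exactly one point. Therefore the $d^2$ vectors $x_{t,i}\otimes y_{t,j}$ form an orthonormal product basis.

\begin{theorem}\label{thm:basis}
Let $P$ be the supremum, over LOCC protocols, of the probability of identifying a uniformly random element of this basis. Then
\[
\frac1{\sqrt d}\le\frac1k\le P\le\frac{9+24k\ln d}{k^2}\le\frac{40\ln d}{\sqrt d}.
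\]
\end{theorem}

The proof needs one fact about the plane, which we establish at the end of the section. It holds equally for $\mathcal B$.

\begin{lemma}\label{lem:inc}
For every set $T$ of points and every $\eta\in\R^{\mathcal A}$,
\[
\sum_{t\in T}\Big(\sum_{\ell\ni t}\eta_\ell\Big)^2\le(k-1+|T|)\,\|\eta\|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
The outer inequalities follow from $d/2\le k^2\le d$ and $9\le3k\ln d$.

For the lower bound, Alice measures in the standard basis and sends her line $\ell$ to Bob. The vectors $y_{t,j}$ with $t\in\ell$ form an orthonormal basis of Bob's space. Measuring in it reveals $t$ and $j$, and the parties guess $i$.

For the upper bound, let $p$ and $r$ be the diagonals of $\alpha$ and $\beta$. These are probability vectors. Define
\[
G_t(p)=\Big(\sum_{\ell\ni t}\sqrt{p_\ell}\Big)^2=\sum_{\ell,\ell'\ni t}\sqrt{p_\ell p_{\ell'}},
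\]
and define $G_t(r)$ in the same way from $\mathcal B$. The second expression shows that $G_t$ is concave. Since $|\alpha_{\ell\ell'}|\le\sqrt{p_\ell p_{\ell'}}$, we have $\langle x_{t,i}|\alpha|x_{t,i}\rangle\le G_t(p)/k$, and similarly for Bob. With the best guess at each leaf, the success probability of a protocol is therefore
\begin{equation}\label{eq:succ}
\int\max_{t,i,j}\,\langle x_{t,i}|\alpha|x_{t,i}\rangle\langle y_{t,j}|\beta|y_{t,j}\rangle\,d\mu
\le\frac1{k^2}\int\max_tG_t(p)G_t(r)\,d\mu .
\end{equation}

We now construct a separately concave function that dominates the last integrand. Let
\[
c(g)=\begin{cases}g,&0\le g\le2,\\ g-(g-2)^2/4,&2\le g\le4,\\ 3,&g\ge4.\end{cases}
\]
This function is $C^1$, with $0\le c'\le1$ and $0\le c(g)\le\min(g,3)$. Put $\varphi(g,h)=gh-c(g)c(h)$. Then $\varphi\ge0$ and $\varphi\ge gh-9$, and $\varphi$ vanishes on $[0,2]^2$. With $H(p)=-\sum_\ell p_\ell\ln p_\ell$, define
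\[
\Psi(p,r)=\sum_t\varphi\big(G_t(p),G_t(r)\big)+12k\big(H(p)+H(r)\big).
\]
Clearly $\max_tG_t(p)G_t(r)\le9+\Psi(p,r)$. At the uniform vectors every $G_t$ equals $k/q<1$, so that $\Psi=24k\ln d$ there. By \eqref{eq:jensen} and \eqref{eq:succ}, it only remains to show that $\Psi$ is separately concave.

By symmetry and continuity it suffices to fix $r$ and consider $p$ moving along a segment in the relative interior of the simplex, with velocity $\delta$. Each $G_t$ is real analytic along the segment. So $\Psi$ is $C^1$ and piecewise $C^2$, and it is enough to check the sign of $\Psi''$ where it is defined. Write $h_t=G_t(r)$ and $\eta_\ell=\delta_\ell/(2\sqrt{p_\ell})$. Then
\[
G_t'=2\sqrt{G_t}\sum_{\ell\ni t}\eta_\ell,\qquad H''=-4\|\eta\|^2,
\]
and
\[
\varphi(G_t,h_t)''=\big(h_t-c'(G_t)c(h_t)\big)G_t''-c''(G_t)c(h_t)(G_t')^2 .
\]
The first term is nonpositive, because $G_t''\le0$ and $c'(G_t)c(h_t)\le h_t$. The second vanishes unless $t$ lies in $T=\{t:2\le G_t(p)\le4\}$. For $t\in T$ it is at most $\frac12\cdot3\cdot16\,(\sum_{\ell\ni t}\eta_\ell)^2$.

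Applying Lemma \ref{lem:inc} to the unit vector $(\sqrt{p_\ell})$ gives $2|T|\le k-1+|T|$, so $|T|\le k-1$. Applying it again, now to $\eta$, gives
\[
\Psi''\le24\cdot2k\|\eta\|^2-48k\|\eta\|^2=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inc}]
Each point lies on $k$ lines of $\mathcal A$, and two distinct points lie on at most one. So for $u\in\R^T$ we are left with a symmetric square-free quadratic of the kind studied in \cite{BM}:
\begin{align*}
\sum_{\ell\in\mathcal A}\Big(\sum_{t\in T\cap\ell}u_t\Big)^2
&\le k\|u\|^2+\sum_{t\ne t'}|u_t||u_{t'}|\\
&=(k-1)\|u\|^2+\Big(\sum_t|u_t|\Big)^2\le(k-1+|T|)\|u\|^2 .
\end{align*}
This bounds the operator norm of the incidence matrix. The lemma is the same bound for its transpose.
\end{proof}

\section{Asymptotically Tight Bounds for Two States}\label{sec:two}

\subsection{The lower bound}
We now use tiles of size $2\times2$. A \emph{square} is a set $\{a,a'\}\times\{b,b'\}\subset\{1,\dots,d\}^2$ with $a\ne a'$ and $b\ne b'$. To a square we attach the matrix
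\[
Z=\big(e_ae_{a'}^*+e_{a'}e_a^*\big)\otimes\big(e_be_{b'}^*+e_{b'}e_b^*\big)
\]
and the function $w(p,r)=\sqrt{p_ap_{a'}r_br_{b'}}$ of two nonnegative vectors. The function $w$ is separately concave and increasing, and it is homogeneous of degree one in each argument. If $p$ and $r$ are the diagonals of $\alpha$ and $\beta$, then $|\Tr Z(\alpha\otimes\beta)|\le4w(p,r)$.

\begin{theorem}\label{thm:hiding}
There is an absolute constant $C$ with the following property. For every $d\ge8$ there are states $\rho_+$ and $\rho_-$ on $\C^d\otimes\C^d$, which are uniform mixtures of disjoint subsets of one orthonormal product basis, such that
\[
\|\rho_+-\rho_-\|_\SEP=2,\qquad\|\rho_+-\rho_-\|_\LOCC\le\frac{C\ln^2d}{\sqrt d}.
\]
\end{theorem}

We use two technical lemmas, whose proofs follow that of the theorem.

\begin{lemma}\label{lem:squares}
For $d\ge8$ there are $n\ge d^2/256$ pairwise disjoint squares, with associated $Z_i$ and $w_i$, and there are signs $\varepsilon_i$, such that the following hold.
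\begin{enumerate}
\item[(a)] For all probability vectors $p,r$ we have $\sum_i\min\big(d^3w_i(p,r)^2,1\big)\le8d$.
\item[(b)] Let $X=\sum_i\varepsilon_iZ_i$. For all states $\alpha,\beta$ of rank one, with diagonals $p,r$,
\[
|\Tr X(\alpha\otimes\beta)|\le40\sqrt{\frac{\ln3d}{d}}+4\sum_{i:\ w_i(p,r)>d^{-3/2}}w_i(p,r).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:max}
Let $p(0),p(1),\dots$ be a finite martingale of probability vectors in $\R^d$. Let $p^*_a=\max_jp_a(j)$, $S=\sum_ap^*_a$ and $\Lambda=1+\ln d$. Then $\E S^4\le24\Lambda^4$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hiding}]
Take $X$ from Lemma \ref{lem:squares}. Each square contributes four eigenvectors $\frac12(e_a\pm e_{a'})\otimes(e_b\pm e_{b'})$ of $X$, two with eigenvalue $1$ and two with eigenvalue $-1$. Together with the vectors $e_a\otimes e_b$ for the uncovered pairs $(a,b)$, they form an orthonormal product basis. Let $\rho_\pm$ be the uniform mixture of the $2n$ basis vectors with eigenvalue $\pm1$. Measuring in this basis distinguishes $\rho_+$ from $\rho_-$ perfectly.

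We have $\rho_+-\rho_-=X/2n$ and $d^2/2n\le128$. By \eqref{eq:norm}, it is enough to prove that $\int|\Tr X(\alpha\otimes\beta)|\,d\mu=O(\Lambda^2/\sqrt d)$ for every protocol refined as in Lemma \ref{lem:refine}. Let $p(j),r(j)$ be the diagonals of $\alpha_j,\beta_j$. Let $W_i(j)=w_i(p(j),r(j))$, and let $W_i$ be its final value. Put $\theta=\Lambda^2d^{-3/2}$, and let $E_i$ be the event that $W_i(j)>\theta$ for some $j$.

The process $W_i(j)$ is a nonnegative supermartingale that starts at $d^{-2}<\theta$. Only one party moves at each step, so a step multiplies $W_i(j)$ by at most $3$. Stopping when it first exceeds $\theta$, we obtain
\begin{equation}\label{eq:stop}
\E\big[W_i1_{E_i}\big]\le3\theta\,\Pr(E_i).
\end{equation}

Next we count the events that occur. Let $p^*,r^*$ be the coordinatewise maxima over time, and let $S,S'$ be the sums of their coordinates. If $E_i$ occurs then $w_i(p^*,r^*)>\theta$, that is,
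\[
d^3w_i(p^*/S,\,r^*/S')^2>\frac{\Lambda^4}{(SS')^2}.
\]
Property (a) holds for all probability vectors, and so in particular for $p^*/S$ and $r^*/S'$. Hence at most $8d\,(1+(SS')^2/\Lambda^4)$ of the events $E_i$ occur. Lemma \ref{lem:max} and the Cauchy--Schwarz inequality give $\E(SS')^2\le24\Lambda^4$. Therefore
\begin{equation}\label{eq:count}
\sum_i\Pr(E_i)\le200d .
\end{equation}

By (a), at most $8d$ of the final values $W_i$ exceed $d^{-3/2}$, and $W_i\le\theta$ unless $E_i$ occurs. Combining this with \eqref{eq:stop} and \eqref{eq:count},
\[
\E\sum_{i:\ W_i>d^{-3/2}}W_i\le8d\theta+600d\theta=\frac{608\Lambda^2}{\sqrt d}.
\]
The theorem now follows from (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:squares}]
Choose $N=\lfloor d^2/64\rfloor\ge d^2/128$ squares independently and uniformly. Two of them intersect with probability at most $16/d^2$. So a given square meets another one with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$, at least $N/2$ squares meet no other square. These are the squares we keep.

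We prove (a) for all $N$ squares. Round each coordinate of $p$ and $r$ up to a multiple of $1/d$. This does not decrease any $w_i$. The rounded vectors $\tilde p,\tilde r$ have sums at most $2$, so there are at most $\binom{3d}{d}^2\le64^d$ possible pairs. Fix one pair. Then
\[
\E\,w_i(\tilde p,\tilde r)^2\le4\binom d2^{-2}\le\frac{64}{d^4}.
\]
The variables $Y_i=\min(d^3w_i(\tilde p,\tilde r)^2,1)$ are independent, lie in $[0,1]$, and satisfy $\sum_i\E Y_i\le d$. Since $e^y\le1+2y$ on $[0,1]$, we get $\E e^{\sum Y_i}\le e^{2d}$ and $\Pr(\sum_iY_i>8d)\le e^{-6d}$. Thus (a) fails with probability at most $(64e^{-6})^d<1/2$. We can therefore fix $n\ge N/2$ disjoint squares satisfying (a).

For unit vectors $x,y$, let $\alpha=xx^*$, $\beta=yy^*$ and $z_i=\Tr Z_i(\alpha\otimes\beta)$. Let $\kappa_i$ be the point of $[-4d^{-3/2},4d^{-3/2}]$ nearest to $z_i$. Then $\kappa_i=z_i$ if $w_i\le d^{-3/2}$, and $|z_i-\kappa_i|\le4w_i$ in all cases. So (b) holds provided that
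\begin{equation}\label{eq:light}
\Big|\sum_i\varepsilon_i\kappa_i\Big|\le40\sqrt{\frac{\ln3d}{d}}\qquad\text{for all unit vectors }x,y.
\end{equation}
By (a), $\sum_i\kappa_i^2\le16\sum_i\min(w_i^2,d^{-3})\le128/d^2$. For independent uniform signs and fixed $x,y$, Hoeffding's inequality gives
\[
\Pr\Big(\Big|\sum_i\varepsilon_i\kappa_i\Big|>36\sqrt{\frac{\ln3d}{d}}\Big)\le2(3d)^{-5d}.
\]
The unit sphere of $\C^d$ has a $(1/d)$-net with at most $(3d)^{2d}$ points. By the union bound, some choice of signs gives the bound with constant $36$ at all pairs of net points.

Moving $x$ and $y$ by at most $1/d$ each changes $\alpha\otimes\beta$ by at most $4/d$ in trace norm. The squares are disjoint, so every signed sum of the $Z_i$ has operator norm one. Hence the changes of the $z_i$ have absolute values summing to at most $4/d$, and the same is true of the $\kappa_i$. This proves \eqref{eq:light}.
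\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
This is a case of the classical energy inequality for increasing processes \cite{DM}. Let $S_j=\sum_a\max_{m\le j}p_a(m)$, $S_{-1}=0$ and $D_j=S_j-S_{j-1}\ge0$. Write $\E_j$ for expectation given the first $j$ steps. By Doob's maximal inequality,
\[
\E_j\max_{m\ge j}p_a(m)\le p_a(j)+\int_{p_a(j)}^1\frac{p_a(j)}{\lambda}\,d\lambda=p_a(j)\big(1-\ln p_a(j)\big).
\]
Also $\sum_{m\ge j}D_m\le\sum_a\max_{m\ge j}p_a(m)$. Therefore $\E_j\sum_{m\ge j}D_m\le1+H(p(j))\le\Lambda$. Finally,
\[
S^4\le24\sum_{j_1\le j_2\le j_3\le j_4}D_{j_1}D_{j_2}D_{j_3}D_{j_4}.
\]
Take expectations and sum over $j_4,j_3,j_2,j_1$ in this order, each time conditioning on the time given by the preceding index (time $0$ for $j_1$). Each summation contributes a factor of at most $\Lambda$.
\end{proof}

\subsection{The upper bound}
We use the noncommutative Khintchine inequality of Lust-Piquard and Pisier, in its dual form and with the constant of Haagerup and Musat \cite{HM}. Let $Y_i,N_i$ be square complex matrices of the same size, and let $z_i$ be independent uniform signs. Then
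\begin{equation}\label{eq:nck}
\Big|\sum_i\Tr Y_iN_i\Big|\le\sqrt3\,\max\Big(\Big\|\sum_iN_iN_i^*\Big\|,\Big\|\sum_iN_i^*N_i\Big\|\Big)^{1/2}\,\E\Big\|\sum_iz_iY_i\Big\|_1 ,
\end{equation}
where $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm.

\begin{theorem}\label{thm:upper}
Every Hermitian $X$ on $\C^d\otimes\C^d$ satisfies $\|X\|_\PPT\le2\sqrt{3d}\,\|X\|_\to$.
\end{theorem}

\begin{proof}
Given a PPT measurement $(M_v)$, let $M=\sum_v\operatorname{sign}(\Tr XM_v)M_v$. Then $\Tr XM=\sum_v|\Tr XM_v|$, and both $M$ and $M^\Gamma$ have operator norm at most one. Write $X=\sum_{i,j}e_ie_j^*\otimes X_{ij}$, and similarly for $M$. For $u,u'\in\C^d$ let $X(u,u')=\sum_{i,j}\bar u_iu'_jX_{ij}$.

Let $z,z'$ be independent uniform vectors in $\{\pm1\}^d$, and put
\[
Y_i=\sum_jz'_jX_{ij},\qquad N_i=\sum_jz'_jM_{ji}.
\]
Then $\Tr XM=\E\sum_i\Tr Y_iN_i$. The block row with entries $N_i$ is $(z'^T\otimes I)M$, and the block column with entries $N_i$ is $M^\Gamma(z'\otimes I)$. Both have norm at most $\sqrt d$. Applying \eqref{eq:nck} for each fixed $z'$ gives
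\[
\Tr XM\le\sqrt{3d}\;\E\|X(z,z')\|_1 .
\]

Let $\zeta$ be an independent uniform fourth root of unity, and let $u=z+\zeta z'$. Averaging $\bar\zeta X(u,u)$ over $\zeta$ gives $X(z,z')$. Hence $\E\|X(z,z')\|_1\le\E\|X(u,u)\|_1$. Since $\E\,uu^*=2I$, the matrices $\frac12\Pr(u)\,uu^*$ form a measurement for Alice. If Bob then measures in an eigenbasis of $X(u,u)$, the resulting one-way protocol has value $\frac12\E\|X(u,u)\|_1$. So $\E\|X(u,u)\|_1\le2\|X\|_\to$, which completes the proof.
\end{proof}

\begin{remark}
Theorems \ref{thm:hiding} and \ref{thm:upper} show that the largest ratio is $\sqrt d$, up to a factor $O(\ln^2d)$, for each of the four pairs formed by one of SEP and PPT and one of LOCC and one-way LOCC. We do not know whether the logarithms can be removed. We also do not know whether some product basis has an identification probability much smaller than $1/\sqrt d$.
\end{remark}

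\section{A Physical Example}\label{sec:last}

Take $q=2^{17}-1$ in Section \ref{sec:basis}. Then $k=2^{16}$ and $d<2^{33}$, so each party holds at most $33$ qubits. The basis states are orthogonal and can be prepared without entanglement. Yet by Theorem \ref{thm:basis}, every LOCC protocol names the wrong state more than $99\%$ of the time.

The same theorem bounds the information that the parties can extract. Let $J$ be the label of the state and $V$ the transcript. By Jensen's inequality, the conditional entropy of $J$ given $V$ is at least $-\log_2P$. So the mutual information satisfies
\[
I(J;V)\le\tfrac32\log_2d+\log_2(40\ln d).
\]
The one-way protocol in the proof of Theorem \ref{thm:basis} obtains at least $\frac32\log_2d$ bits. Thus LOCC loses asymptotically one quarter of the $2\log_2d$ bits in the label. For comparison, the loss proved in \cite{BDF} for the domino states is about $5\cdot10^{-6}$ out of $\log_29$ bits.

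Finally, suppose that the parties also share a pure entangled state $\psi=\sum_{i=1}^K\sqrt{\lambda_i}\,e_i\otimes e_i$. By the Cauchy--Schwarz inequality,
\[
\psi\psi^*\preceq K\sum_i\lambda_i\,e_ie_i^*\otimes e_ie_i^* .
\]
The sum on the right is a state that can be prepared by LOCC, so $\psi$ multiplies the success probability by at most $K$. Success with probability $1/2$ therefore requires $K\ge\sqrt d/(80\ln d)$. Measuring in this unentangled basis, even approximately, takes at least $(\frac12-o(1))\log_2d$ shared maximally entangled pairs of qubits.

Inequality \eqref{eq:jensen} does not depend on the task, and separately concave functions of a few matrix entries may be useful in other problems where the separable relaxation gives no information about LOCC.

\end{document}
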